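# Generic thermalisation and a noncommutative Oxtoby–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacelon showed that the generic trace-preserving automorphism of certain classifiable C\*-algebras acts chaotically and weakly mixingly on the manifold of extreme traces. We describe the generic dynamics on the algebra itself. For every separable, simple, exact, $\mathcal Z$-stable C\*-algebra with a tracial state, the generic automorphism drives all states to the trace simplex, uniformly in the Cesàro sense. This upgrades Jacelon's weak mixing from the centre of the GNS von Neumann algebra to the whole algebra. In his setting we prove more: the generic automorphism has every conjugacy-invariant generic property of automorphisms of that von Neumann algebra. For the Poulsen simplex we find generic unique ergodicity instead of chaos.

## 1. Introduction

Throughout, $A$ is a separable C\*-algebra. We put $B=A$ if $A$ is unital, and otherwise $B$ is the unitisation of $A$. We write $\mathcal S(\cdot)$ for states, $T(\cdot)$ for tracial states, and $\alpha^*\varphi=\varphi\circ\alpha$. The group $\operatorname{Aut}(A)$ has the point-norm topology, and *generic* means "on a comeagre set".

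For $\tau\in T(A)$ let $M_\tau=\pi_\tau(A)''$. Each $\alpha$ in the stabiliser $\operatorname{Aut}(A,\tau)$ extends to an element $\bar\alpha$ of $\operatorname{Aut}(M_\tau,\tau)$, a Polish group under pointwise $\|\cdot\|_2$-convergence. We call $\bar\alpha$ *weakly mixing* if
$$\frac1n\sum_{k<n}|\tau(y\bar\alpha^k(x))-\tau(y)\tau(x)|\to0\qquad(x,y\in M_\tau).$$

### Previous results

Jacelon [J, Question 1] asked for the generic tracial behaviour of automorphisms of stably finite classifiable C\*-algebras. His main theorem [J, Theorems 1 and 3.5] makes the following assumptions.

- $A$ is algebraically simple, nuclear and $\mathcal Z$-stable, and satisfies the UCT.
- $T(A)$ is compact, and $X=\partial_eT(A)$ is a compact connected manifold of dimension at least 2.
- $\tau$ is represented by an *Oxtoby–Ulam (OU) measure* $\mu$ on $X$. That is, $\mu$ is nonatomic, has full support and vanishes on $\partial X$.
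- $K_1(A)$ is torsion free.
- The pairing $K_0(A)\to\operatorname{Aff}T(A)$ is *trivial*: its range consists of constants if $A$ is unital, and is zero otherwise.

The conclusion is that, for generic $\alpha\in\operatorname{Aut}(A,\tau)$, the homeomorphism $\alpha^*|_X$ is Devaney chaotic (transitive, with dense periodic points) and weakly mixing for $\mu$. Jacelon remarks that [CGSTW] allows the condition on $K_1$ to be dropped. Jacelon and Neagu [JN] later studied typical values of entropy.

Jacelon's theorem sees only the centre $L^\infty(X,\mu)$ of $M_\tau$ and says nothing about non-tracial states. The closest generic result I know on these questions is due to Kerr and Li [KL, §10]. They show that the generic automorphism of the UHF algebra $M_{d^\infty}$ is weakly mixing for the trace, and that its invariant states form a simplex.

### New results

Let $B_0\subseteq A$ be the closed linear span of the commutators in $B$. Equivalently, $B_0$ is the common kernel of the tracial states of $B$.

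**Definition.** An automorphism $\alpha$ of $A$ is *thermalising* if
$$\lim_{n\to\infty}\ \sup_{\varphi\in\mathcal S(B)}\ \frac1n\sum_{k<n}|\varphi(\alpha^k(x))|=0\qquad\text{for all }x\in B_0 .$$

Call $\mathcal C\subseteq\operatorname{Aut}(A)$ *saturated* if it is closed and invariant under composition with $\operatorname{Ad}u$ for all unitary multipliers $u$. Examples are $\operatorname{Aut}(A)$, $\operatorname{Aut}(A,\tau)$, the approximately inner automorphisms, and the set of automorphisms inducing one prescribed map on $T(A)$.

**Theorem A.** *Let $A$ be separable, exact and $\mathcal Z$-stable. Suppose that every nonzero quotient of $B$ has a tracial state, as happens when $A$ is simple with $T(A)\neq\emptyset$. Then the thermalising automorphisms form a dense $G_\delta$ in every saturated set. Every thermalising $\alpha$ has the following properties.*

*(a) Every $\alpha^*$-invariant probability measure on $\mathcal S(B)$ is carried by $T(B)$. Hence every periodic state is a trace, and $\alpha^*$ has the same topological entropy on $\mathcal S(B)$ as on $T(B)$.*

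*(b) For every $\alpha$-invariant $\tau\in T(A)$, the automorphism $\bar\alpha$ is weakly mixing relative to the centre of $M_\tau$. That is, with $E$ the centre-valued trace,*
$$\frac1n\sum_{k<n}\|E(y\bar\alpha^k(x))\|_1\to0\qquad(x\in\ker E,\ y\in M_\tau).$$
*In particular, $\bar\alpha$ is weakly mixing if and only if its restriction to the centre is.*

*Conversely, if some nonzero quotient of $B$ has no tracial state, then no approximately inner automorphism is thermalising.*

Theorem A assumes neither nuclearity nor the UCT, and places no condition on K-theory or on the shape of $T(A)$.

To control the action on the traces themselves, we use one hypothesis.

> **(L)** $T(A)$ is nonempty and compact, and each of its affine homeomorphisms is induced by an automorphism of $A$.

By classification, (L) holds for all of Jacelon's algebras, with no restriction on $K_1$ (see (Q5) below). It passes from $A$ to $A\otimes D$ for unital monotracial $D$. So it also holds for non-nuclear algebras such as $A\otimes C_r^*(\mathbb F_2)$.

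**Theorem B.** *Let $A$ be separable, simple, exact and $\mathcal Z$-stable, and satisfy (L). Suppose that $X=\partial_eT(A)$ is a compact connected manifold of dimension at least 2 and that $\tau$ is represented by an OU measure $\mu$. Then the generic $\alpha\in\operatorname{Aut}(A,\tau)$ satisfies the following.*

*(i) $\bar\alpha$ is weakly mixing on all of $M_\tau$.*

*(ii) $\alpha^*$ is Devaney chaotic on $X$ and on $T(A)$, and the closure of the set of periodic states of $A$ is exactly $T(A)$. Thus $T(A)$ is the largest chaotic subsystem of the state space.*

*Moreover:*

*(iii) If $A$ is nuclear and $\mathcal P\subseteq\operatorname{Aut}(M_\tau,\tau)$ is any conjugacy-invariant comeagre set, then $\bar\alpha\in\mathcal P$ for generic $\alpha\in\operatorname{Aut}(A,\tau)$.*

Part (iii) is a noncommutative form of Alpern's extension of the Oxtoby–Ulam theorem. For unital classifiable algebras, trivial pairing is necessary as well as sufficient (Proposition 4.3).

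The last theorem addresses Jacelon's question with no trace fixed in advance, for the simplex whose extreme points are dense.

**Theorem C.** *Let $A$ be unital, separable, simple, exact and $\mathcal Z$-stable. Suppose either that $A$ has a unique trace, or that $T(A)$ is the Poulsen simplex and (L) holds. Then the generic $\alpha\in\operatorname{Aut}(A)$ has exactly one periodic state $\tau_\alpha$. It is an invariant trace, and*
$$\sup_{\varphi\in\mathcal S(A)}\frac1n\sum_{k<n}|\varphi(\alpha^k(a))-\tau_\alpha(a)|\to0\qquad(a\in A).$$
*In the Poulsen case, $\alpha^*$ is nevertheless generically topologically transitive on $T(A)$.*

For example, the generic automorphism of $\mathcal Z$ is uniquely ergodic, and the simplex of Kerr and Li is generically a point.

## 2. Quoted results

All C\*-tensor products are minimal. Besides textbook facts, we use the following.

**(Q1)** [O, Theorem 1]. If every nonzero quotient of the unital algebra $B$ has a tracial state, then $0\in\overline{\operatorname{conv}}\{uxu^*:u\in U(B)\}$ for each $x\in B_0$.

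**(Q2)** [HT, Theorem B]. There are unitary representations $\sigma_d:\mathbb F_r\to U(M_d)$, $d\in\mathbb N$, inducing an embedding $C_r^*(\mathbb F_r)\to\prod_dM_d/\bigoplus_dM_d$.

**(Q3)** [JS; RW, §3]. For coprime $p,q$, the dimension drop algebra
$$Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}$$
embeds unitally in $\mathcal Z$.

**(Q4)** [TW, Theorem 2.2]. If $A$ is separable and $\mathcal Z$-stable, there is an isomorphism $A\to A\otimes\mathcal Z$ that is approximately unitarily equivalent, by multipliers, to $a\mapsto a\otimes1$.

**(Q5)** Let $A$ be separable, simple, nuclear and $\mathcal Z$-stable, satisfy the UCT, and have $T(A)\ne\emptyset$ and trivial pairing. Suppose that $A$ is unital or has continuous scale. Then every automorphism of its Elliott invariant is induced by an automorphism of $A$. See [CGSTW] for the unital case and [GL, Theorem 13.1 and §15] for the other. Taking the identity on $K_*(A)$ gives (L).

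**(Q6)** Let $\mu$ be an OU measure on a compact connected manifold $X$ of dimension at least 2. The generic element of the group $\mathcal H(X,\mu)$ of $\mu$-preserving homeomorphisms is weakly mixing [KS] and Devaney chaotic [DF]. Every conjugacy-invariant dense $G_\delta$ in the group $\operatorname{Aut}(X,\mu)$ of measurable automorphisms, with the weak topology, meets $\mathcal H(X,\mu)$ in a dense $G_\delta$ (Alpern; [AP, Theorem 10.3]).

**(Q7)** (Conley–Törnquist; see [Lu, Theorem 1.1].) Let $\Delta$ be the Poulsen simplex and $V=\operatorname{Aff}(\Delta)$. Every separable function system, in particular $C(Y,\mathbb R)$ for compact metrisable $Y$, embeds unitally and isometrically in $V$. Every unital linear isometry from a finite-dimensional unital subspace of $V$ into $V$ is a norm limit of restrictions of unital isometric automorphisms of $V$.

## 3. Proof of Theorem A

For an automorphism $\beta$ of a C\*-algebra and a self-adjoint element $x$, put
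$$m_n(\beta,x)=\max_{s\in\{\pm1\}^n}\Big\|\frac1n\sum_{k<n}s_k\beta^k(x)\Big\|=\sup_{\varphi\text{ a state}}\frac1n\sum_{k<n}|\varphi(\beta^k(x))|.$$
This is a seminorm in $x$ bounded by $\|x\|$. It is continuous in $\beta$ and unchanged by equivariant embeddings. The sequence $nm_n$ is subadditive, so $m_{nn'}\le m_n$ and
$$m(\beta,x):=\lim_nm_n(\beta,x)=\inf_nm_n(\beta,x).$$
For a unitary $v$ we have $\|\beta^k(v)-v\|\le k\|\beta(v)-v\|$. Hence
$$m_n(\beta,vxv^*)\le m_n(\beta,x)+n\|\beta(v)-v\|\,\|x\|.\tag{1}$$

The plan is to find an almost invariant unitary $v$ for which $m(\beta,vxv^*)$ is small. Conjugating $\beta$ by $v$ is then the required small perturbation.

In Lemmas 3.1–3.3, $B$ is unital and exact, and all its nonzero quotients have tracial states. We identify elements with their canonical images in larger tensor products.

### Averaging with a fixed number of unitaries

The point of the first lemma is that the constants $\pi$ and $3\sqrt r$ do not depend on $\Omega$. The combination of (Q2) with exactness follows Haagerup and Ozawa; compare [O, Theorem 6].

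**Lemma 3.1.** *Let $k,r\ge1$, and let $\Omega\subseteq B_0\otimes M_k$ be a finite set of contractions. For all large $d$ there are unital abelian $*$-subalgebras $C_1,\dots,C_r\subseteq M_d$ and self-adjoint $H_l\in B\otimes C_l$ with $\|H_l\|\le\pi$ such that*
$$\Big\|\sum_{l=1}^re^{iH_l}y_le^{-iH_l}\Big\|\le3\sqrt r\qquad\text{for all }y_1,\dots,y_r\in\Omega .$$

*Proof.* Fix $\eta>0$ with $2(1+\eta)\sqrt r+r\eta<3\sqrt r$.

Convex combinations of inner automorphisms of $B$ are contractive, preserve $B_0$ and are closed under composition. Apply (Q1) successively to the matrix entries of the elements of $\Omega$. This shows that $0$ lies in the closed convex hull of the tuples $(uyu^*)_{y\in\Omega}$, $u\in U(B)$.

Each such $u$ equals $e^{ih}$ for a self-adjoint $h\in B^{**}$ with $\|h\|\le\pi$. By Kaplansky's density theorem, its tuple is a weak limit of tuples $(e^{ih}ye^{-ih})_{y\in\Omega}$ with $h\in B_{sa}$ and $\|h\|\le\pi$. By Hahn–Banach, $0$ lies in the norm-closed convex hull of the latter tuples.

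Represent a suitable convex combination by a step function on the circle, and interpolate linearly on short arcs. We obtain a continuous $h:\mathbb T\to B_{sa}$ with $\|h\|\le\pi$ such that
$$G_y(z)=e^{ih(z)}ye^{-ih(z)},\qquad c_y=\int_{\mathbb T}G_y$$
satisfy $\|c_y\|<\eta$ for all $y\in\Omega$.

Let $g_1,\dots,g_r$ be the generators of $\mathbb F_r$ and $\lambda$ the regular representation. Let $P_l$ be the projection of $\ell^2(\mathbb F_r)$ onto the span of the reduced words beginning with $g_l^{\pm1}$. The $P_l$ are mutually orthogonal, and $(1-P_l)\lambda(g_l)^j(1-P_l)=0$ for $j\ne0$.

Define $X_l=G_{y_l}(\lambda(g_l))-c_{y_l}\in B\otimes M_k\otimes C_r^*(\mathbb F_r)$ by functional calculus in the last factor. The function $G_{y_l}-c_{y_l}$ has mean zero, so $(1-P_l)X_l(1-P_l)=0$. Therefore
$$\Big\|\sum_lX_l\Big\|\le\Big\|\sum_lP_lX_l\Big\|+\Big\|\sum_l(1-P_l)X_lP_l\Big\|\le2(1+\eta)\sqrt r .$$
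It follows that $\|\sum_lG_{y_l}(\lambda(g_l))\|<3\sqrt r$.

The algebra $D=B\otimes M_k$ is exact, so
$$D\otimes\Big(\prod M_d\Big/\bigoplus M_d\Big)=\Big(D\otimes\prod M_d\Big)\Big/\Big(D\otimes\bigoplus M_d\Big).$$
The right side maps canonically to $\prod(D\otimes M_d)/\bigoplus(D\otimes M_d)$. Composing with (Q2) gives
$$\limsup_d\Big\|\sum_lG_{y_l}(\sigma_d(g_l))\Big\|<3\sqrt r .$$
There are only finitely many tuples $(y_l)$. So for large $d$ we may take $H_l=h(\sigma_d(g_l))$ and $C_l=C^*(\sigma_d(g_l))$. ∎

### Spreading the unitaries along a tower

Next we use the familiar Rokhlin device of varying a unitary slowly along a tower. The uniformity in Lemma 3.1 lets us fix the tower first and the set $\Omega$ afterwards.

**Lemma 3.2.** *Let $\alpha\in\operatorname{Aut}(B)$, $W_0\in U(M_k)$ and $\gamma=\alpha\otimes\operatorname{Ad}W_0$. Let $K\subseteq B_0\otimes M_k$ be a compact set of self-adjoint contractions, and let $\varepsilon,\delta>0$. Then there are $p\ge2$ coprime to $k$, a unitary $W\in M_p$, a unital abelian $*$-subalgebra $C\subseteq M_p$, a self-adjoint $H\in B\otimes C$, and $n\in\mathbb N$ such that*
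$$\|(\alpha\otimes\operatorname{Ad}W)(H)-H\|<\delta,\qquad m_n(\gamma\otimes\operatorname{Ad}W,\ e^{iH}xe^{-iH})<\varepsilon\quad(x\in K).$$

*Proof.* By passing to a net and decreasing $\varepsilon$, we may assume that $K$ is finite. Choose an integer $\ell>\pi/\delta$. Then choose $r,L\ge2$ coprime to $k$ with
$$\kappa:=3/\sqrt r+4\ell/L<\varepsilon .$$
Put $N=rL$ and $I_l=\{(l-1)L,\dots,lL-1\}$ for $1\le l\le r$. Apply Lemma 3.1, with $d$ coprime to $k$, to the finite set
$$\Omega=\Big\{\frac1L\sum_{j\in I_l}s_j\gamma^{-j}(x):\ x\in K,\ 1\le l\le r,\ s_j=\pm1\Big\}.$$
Let $\alpha$ and $\gamma$ act trivially on $M_d$. Define
$$h_j=\min\{1,\operatorname{dist}(j,L\mathbb Z)/\ell\}\,H_l\quad(j\in I_l),\qquad h_N=0 .$$
Then $h_0=0$ and $\|h_{j+1}-h_j\|\le\pi/\ell$ for $0\le j<N$.

Let $e_j$, $j\in\mathbb Z/N$, be the diagonal matrix units of $M_N$. Let $p=dN$, and let $W\in1\otimes M_N\subseteq M_p$ be the cyclic shift, so that $We_jW^*=e_{j+1}$. Set
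$$H=\sum_{j=0}^{N-1}\alpha^j(h_j)\otimes e_j,\qquad C=\bigoplus_l\bigoplus_{j\in I_l}C_l\otimes e_j .$$
Since $h_0=h_N=0$,
$$(\alpha\otimes\operatorname{Ad}W)(H)-H=\sum_{j=0}^{N-1}\alpha^{j+1}(h_j-h_{j+1})\otimes e_{j+1},$$
which has norm less than $\delta$.

Fix $x\in K$ and put $z_j=e^{ih_j}\gamma^{-j}(x)e^{-ih_j}$. Then
$$x':=e^{iH}xe^{-iH}=\sum_{j=0}^{N-1}\gamma^j(z_j)\otimes e_j .$$
We have $h_j=H_l$ for all but at most $2\ell$ indices $j\in I_l$. Replacing $h_j$ by $H_l$ changes $z_j$ by at most 2. So for any signs $s_j$, Lemma 3.1 gives
$$\Big\|\sum_{j=0}^{N-1}s_jz_j\Big\|\le3L\sqrt r+4\ell r=\kappa N.\tag{2}$$

Fix $a\in\mathbb Z/N$. The $e_a$-component of $(\gamma\otimes\operatorname{Ad}W)^t(x')$ is $\gamma^{t+j}(z_j)$, where $j\in\{0,\dots,N-1\}$ is congruent to $a-t$. Apart from at most $2N$ values, the range $0\le t<n$ splits into runs on which $j$ decreases from $N-1$ to $0$. On each run $t+j$ is constant, so (2) bounds every signed sum over the run. Hence
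$$m_n(\gamma\otimes\operatorname{Ad}W,x')\le\kappa+2N/n,$$
which is less than $\varepsilon$ for large $n$. ∎

### From matrices to $\mathcal Z$

The algebra $\mathcal Z$ contains no towers of projections. We therefore join two towers of coprime sizes, with the second varying much more slowly than the first.

**Lemma 3.3.** *Let $\alpha\in\operatorname{Aut}(B)$, let $x\in B_0$ be a self-adjoint contraction, and let $\varepsilon,\delta>0$. There are unitaries $u\in\mathcal Z$ and $v\in B\otimes\mathcal Z$ such that $\beta=\alpha\otimes\operatorname{Ad}u$ satisfies*
$$\|\beta(v)-v\|\le\delta,\qquad m(\beta,vxv^*)\le\varepsilon .$$

*Proof.* Apply Lemma 3.2 with $k=1$, $K=\{x\}$ and tolerances $\varepsilon/2$ and $\delta/2$. This gives $p,W,C,H,n$. Because $C$ is abelian, the compact set
$$K'=\{e^{isH}xe^{-isH}:0\le s\le1\}$$
lies in $B_0\otimes C\subseteq B_0\otimes M_p$.

Apply Lemma 3.2 again, with $k=p$, $W_0=W$, the set $K'$, and tolerances $\varepsilon$ and $\delta'=\min\{\delta/2,\varepsilon/(2n)\}$. This gives $q$ coprime to $p$, a unitary $W'\in M_q$, a self-adjoint $H'\in B\otimes1\otimes M_q$, and $n'$.

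Define paths $u$ in $M_p\otimes M_q$ and $v$ in $B\otimes M_p\otimes M_q$ by concatenating the following four stages. In each stage $s$ runs from 0 to 1, and powers are defined using fixed logarithms.

| Stage | $u$ | $v$ |
|---|---|---|
| 1 | $W\otimes(W')^s$ | $e^{iH}$ |
| 2 | $W\otimes W'$ | $e^{isH'}e^{iH}$ |
| 3 | $W\otimes W'$ | $e^{iH'}e^{i(1-s)H}$ |
| 4 | $W^{1-s}\otimes W'$ | $e^{iH'}$ |

The endpoint values show that $u\in Z_{p,q}$ and $v\in B\otimes Z_{p,q}$.

Whenever $H$ occurs in $v$, the first leg of $u$ is $W$. Whenever $H'$ occurs, the second leg is $W'$. Since $\|e^{ia}-e^{ib}\|\le\|a-b\|$ for self-adjoint $a,b$, we get $\|\beta(v)-v\|\le\delta/2+\delta'\le\delta$.

Now estimate $vxv^*$ in each fibre.

- In stage 1, $m_n\le\varepsilon/2$, since the element lies in $B\otimes M_p\otimes1$.
- In stage 2, $m_n\le\varepsilon/2+n\delta'\le\varepsilon$, by (1).
- In stage 3, $m_{n'}\le\varepsilon$, by the choice of $H'$.
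- In stage 4, the element lies in $B\otimes1\otimes M_q$, where the automorphism does not depend on $s$. So $m_{n'}\le\varepsilon$, as at the end of stage 3.

Thus $m_{nn'}\le\varepsilon$ in every fibre. Norms in $B\otimes Z_{p,q}$ are suprema over fibres, so $m_{nn'}(\beta,vxv^*)\le\varepsilon$. Finally, embed $Z_{p,q}$ in $\mathcal Z$ by (Q3). ∎

### Genericity

Let $\mathcal C$ be saturated. For a self-adjoint contraction $x\in B_0$ and $\varepsilon>0$, the set
$$\mathcal O(x,\varepsilon)=\{\alpha\in\mathcal C:m(\alpha,x)<\varepsilon\}$$
is open in $\mathcal C$, because $m=\inf m_n$. By separability, the thermalising elements of $\mathcal C$ are an intersection of countably many such sets. By Baire's theorem it suffices to show that each is dense.

Take $\alpha\in\mathcal C$, a finite set $F$ of contractions in $A$, and $0<\delta<\varepsilon/2$. Lemma 3.3, with tolerances $\varepsilon/2$ and $\delta$, gives $u,v,\beta$. Consider the automorphism
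$$\theta=\operatorname{Ad}v^*\circ\beta\circ\operatorname{Ad}v=\operatorname{Ad}\big(v^*\beta(v)(1\otimes u)\big)\circ(\alpha\otimes\mathrm{id})$$
of $A\otimes\mathcal Z$. It satisfies
$$m(\theta,x\otimes1)\le\varepsilon/2,\qquad\|\theta(a\otimes1)-\alpha(a)\otimes1\|\le2\delta\quad(a\in F).$$

By (Q4), choose an isomorphism $\Phi:A\to A\otimes\mathcal Z$ that is approximately unitarily equivalent to $\mathrm{id}\otimes1$ and satisfies $\|\Phi(a)-a\otimes1\|\le\delta$ on $F\cup\alpha(F)\cup\{x\}$. Put $\alpha'=\Phi^{-1}\theta\Phi$.

Both $\theta\Phi$ and $\Phi\alpha$ are approximately unitarily equivalent to $a\mapsto\alpha(a)\otimes1$. So $\alpha'$ is approximately unitarily equivalent to $\alpha$, and therefore lies in $\mathcal C$. Moreover,
$$\|\alpha'(a)-\alpha(a)\|\le4\delta\quad(a\in F),\qquad m(\alpha',x)\le\varepsilon/2+\delta<\varepsilon .$$
This proves density.

### The remaining assertions

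Let $\alpha$ be thermalising.

*(a)* Let $\nu$ be an invariant probability measure on $\mathcal S(B)$. For self-adjoint $x\in B_0$, invariance gives $\int|\varphi(x)|\,d\nu(\varphi)\le m_n(\alpha,x)\to0$. By separability, $\nu$-almost every state vanishes on $B_0$ and is therefore a trace. For periodic states, apply this to the uniform measure on the orbit. The entropy statement follows from the variational principle.

*(b)* Let $y\in M_\tau$ and let $\chi$ be a character of the centre. The functional $a\mapsto\chi(E(y\pi_\tau(a)))$ on $B$ has norm at most $\|y\|$. So it is a linear combination of four states whose coefficients have total modulus at most $2\|y\|$. For self-adjoint $x\in B_0$ this gives
$$\Big\|\frac1n\sum_{k<n}\big|E\big(y\bar\alpha^k(\pi_\tau(x))\big)\big|\Big\|\le2\|y\|\,m_n(\alpha,x)\to0 .$$
Applying $\tau$ proves the assertion on $\pi_\tau(B_0)$.

By Dixmier's averaging theorem, $\ker E$ is the closed span of the commutators of $M_\tau$. By Kaplansky's theorem, $\pi_\tau(B_0)$ is then $\|\cdot\|_2$-dense in $\ker E$. Since $\|E(y\bar\alpha^k(x))\|_1\le\|y\|\,\|x\|_2$, the assertion holds on all of $\ker E$. The last sentence of (b) follows from
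$$\tau(y\bar\alpha^k(x))=\tau\big(E(y)\bar\alpha^k(E(x))\big)+\tau\big(y\bar\alpha^k(x-E(x))\big).$$

*The converse.* An approximately inner automorphism descends to every quotient of $B$, and it has an invariant state on each nonzero quotient. If the quotient has no trace, this is a non-tracial invariant state of $B$. By the proof of (a), the automorphism is not thermalising. ∎

## 4. Proof of Theorem B

We first pass from traces to automorphisms. The open mapping theorem replaces the uniqueness theorem for morphisms used in [J], which is why torsion in $K_1$ plays no role.

**Lemma 4.1.** *Assume (L). The map $\alpha\mapsto(\alpha^{-1})^*$ is a continuous open surjection from $\operatorname{Aut}(A)$ onto the group of affine homeomorphisms of $T(A)$. The same holds for the stabilisers of a trace $\tau$. In both cases, preimages of dense sets are dense and preimages of comeagre sets are comeagre.*

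*Proof.* These maps are continuous surjective homomorphisms between Polish groups, and such homomorphisms are open [G, §2.3]. ∎

In the setting of Theorem B, $T(A)$ is the simplex of probability measures on $X$, and the stabiliser of $\tau$ is $\mathcal H(X,\mu)$. The centre of $M_\tau$ is $L^\infty(X,\mu)$, and $E(\pi_\tau(a))$ is the function $\sigma\mapsto\sigma(a)$ [O, Lemma 10]. So $\bar\alpha$ acts on the centre by $f\mapsto f\circ\alpha^*$.

### Parts (i) and (ii)

By Lemma 4.1, (Q6) and Theorem A, the generic $\alpha\in\operatorname{Aut}(A,\tau)$ is thermalising, and $h=\alpha^*|_X$ is weakly mixing and Devaney chaotic. Theorem A(b) now gives (i).

Each product $h^{\times k}$ has dense periodic points. It is also ergodic for the fully supported measure $\mu^{\otimes k}$, hence transitive. The averaging maps $X^k\to T(A)$ are continuous and equivariant, and for large $k$ the image meets any two given nonempty open sets. So $\alpha^*$ is Devaney chaotic on $T(A)$. By Theorem A(a) there are no periodic states outside $T(A)$. This proves (ii).

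### Part (iii)

Now $A$ is nuclear. It has no nonzero finite-dimensional representations, so $M=M_\tau$ is injective of type $\mathrm{II}_1$ with separable predual. By Connes' theorem [T, Chapter XVI],
$$M\cong L^\infty(X,\mu)\,\bar\otimes\,\mathcal R,$$
where $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor.

Write $\mathcal A=\operatorname{Aut}(M,\tau)$. Every $\theta\in\mathcal A$ disintegrates as
$$(\theta f)(Sx)=c(x)(f(x)),$$
with $S=\rho(\theta)\in\operatorname{Aut}(X,\mu)$ and $c:X\to\operatorname{Aut}(\mathcal R)$ Borel. The homomorphism $\rho$ is continuous and has the continuous section given by $c=\mathrm{id}$. So $\mathcal A$ is homeomorphic to $\ker\rho\times\operatorname{Aut}(X,\mu)$.

The first step of the next proof is a special case of the cohomology lemma of Bures, Connes, Krieger and Sutherland. We include the argument.

**Lemma 4.2.** *Let $\theta,\theta'\in\mathcal A$, and suppose that $S=\rho(\theta)=\rho(\theta')$ is ergodic. For every $N\ge1$ there is a self-adjoint $y\in M$ with $\|y\|\le\pi/N$ such that $\operatorname{Ad}(e^{iy})\circ\theta$ is conjugate to $\theta'$ in $\mathcal A$.*

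*Proof.* Let $c,c'$ be the fields of $\theta,\theta'$. Choose Borel sets $Y_1\supseteq Y_2\supseteq\cdots$ of positive measure with $\mu(Y_n)\to0$ and with $Y_1,SY_1,\dots,S^NY_1$ disjoint. After discarding an invariant null set, $\bigcap Y_n=\emptyset$ and every orbit visits each $Y_n$ infinitely often in both directions. Each orbit is thus cut into finite *$n$-segments*, each starting at a point of $Y_n$ and ending just before the next one.

*Step 1.* We construct Borel maps $\Gamma:X\to\operatorname{Aut}(\mathcal R)$ and $u:X\to U(\mathcal R)$, with $u=1$ off $Y_1$, such that
$$\Gamma(Sx)=\operatorname{Ad}(u(Sx))\,c(x)\,\Gamma(x)\,c'(x)^{-1}.\tag{3}$$
Fix a complete compatible metric on $\operatorname{Aut}(\mathcal R)$. Inner automorphisms are dense in $\operatorname{Aut}(\mathcal R)$, so we may fix unitaries $w_1,w_2,\dots$ with $\{\operatorname{Ad}w_j\}$ dense.

We define pairs $(\Gamma_n,u_n)$ satisfying (3) whenever $Sx\notin Y_n$. Let $u_1=1$, let $\Gamma_1=\mathrm{id}$ on $Y_1$, and extend $\Gamma_1$ along 1-segments by (3).

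Given $(\Gamma_n,u_n)$, keep $u_{n+1}=u_n$ off $Y_n\setminus Y_{n+1}$. Keep $\Gamma_{n+1}=\Gamma_n$ on the first $n$-segment of each $(n+1)$-segment. Treat its remaining $n$-segments in order, as follows.

At the initial point $z$ of such a segment, a choice $u_{n+1}(z)=w_j$ determines $\Gamma_{n+1}(z)$ by (3), and the possible values are dense. The values of $\Gamma_{n+1}$ on the rest of the segment are then determined by (3). They depend continuously on $\Gamma_{n+1}(z)$, and they would agree with $\Gamma_n$ if $\Gamma_{n+1}(z)=\Gamma_n(z)$. So we may take the least $j$ for which $\Gamma_{n+1}$ is within $2^{-n}$ of $\Gamma_n$ on the whole segment. These choices are Borel.

The maps $\Gamma_n$ converge pointwise, and $u_n$ is eventually constant at each point. The limits satisfy (3). Regard $\Gamma$ as a fibrewise automorphism of $M$ and $u$ as a unitary in $M$. Then (3) says that $\Gamma\theta'\Gamma^{-1}=\operatorname{Ad}u\circ\theta$.

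*Step 2.* Write $u=e^{ib}$ with $b$ self-adjoint, supported on $Y_1$, and $\|b\|\le\pi$. The elements $b_j=\theta^j(b)$, $0\le j\le N$, have orthogonal central supports. Put
$$w=\exp\Big(i\sum_{j=0}^{N-1}(1-j/N)\,b_j\Big),\qquad y=\frac1N\sum_{j=1}^Nb_j .$$
Then $\|y\|\le\pi/N$ and $w^*u\,\theta(w)=e^{iy}$. Hence
$$\operatorname{Ad}w^*\circ(\operatorname{Ad}u\circ\theta)\circ\operatorname{Ad}w=\operatorname{Ad}(e^{iy})\circ\theta.\qquad∎$$

We now prove (iii). A conjugacy-invariant comeagre subset of a Polish group contains a conjugacy-invariant dense $G_\delta$. Indeed, take a dense $G_\delta$ subset $D$ and pass to its Vaught transform [G, §3.2],
$$\{x:gxg^{-1}\in D\text{ for comeagre many }g\}.$$
So we may assume that $\mathcal P=\bigcap_n\mathcal W_n$ with each $\mathcal W_n$ open. The map $\alpha\mapsto\bar\alpha$ is continuous, so it suffices to show that each set $\{\alpha:\bar\alpha\in\mathcal W_n\}$ is dense.

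By the Kuratowski–Ulam theorem, the conjugacy-invariant set $\rho(\mathcal P)$ is comeagre in $\operatorname{Aut}(X,\mu)$. Ergodicity is also generic there. So $\rho(\mathcal P)$ contains a conjugacy-invariant dense $G_\delta$ set $\mathcal V$ of ergodic transformations. By (Q6) and Lemma 4.1, the $\alpha$ with $\rho(\bar\alpha)\in\mathcal V$ are dense in $\operatorname{Aut}(A,\tau)$.

Fix such an $\alpha$, and choose $\theta'\in\mathcal P$ with $\rho(\theta')=\rho(\bar\alpha)$. For any $N$, Lemma 4.2 gives a self-adjoint $y$ with $\|y\|\le\pi/N$ and
$$\operatorname{Ad}(e^{iy})\circ\bar\alpha\in\mathcal P\subseteq\mathcal W_n .$$
By Kaplansky's theorem there are $a_j\in A_{sa}$ with $\|a_j\|\le\pi/N$ and $\pi_\tau(a_j)\to y$ strongly. The automorphisms $\alpha_j=\operatorname{Ad}(e^{ia_j})\circ\alpha$ preserve $\tau$ and satisfy $\|\alpha_j-\alpha\|\le2\pi/N$. Since $\mathcal W_n$ is open, $\bar\alpha_j\in\mathcal W_n$ for large $j$. As $N$ is arbitrary, this proves density and completes the proof of Theorem B. ∎

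**Example.** Call $\theta\in\mathcal A$ *rigid* if $\theta^{n_j}\to\mathrm{id}$ for some $n_j\to\infty$. This is a conjugacy-invariant $G_\delta$ condition, and it holds for all periodic elements.

Periodic elements are dense. Indeed, the $\theta$ with $\rho(\theta)$ ergodic are dense. For such a $\theta$, take a central Rokhlin tower of height $n$ and measure greater than $1-1/n$. Redefine $\theta$ as $\theta^{1-n}$ on the top level and as the identity off the tower. This gives periodic automorphisms converging to $\theta$.

So in the nuclear case the generic $\bar\alpha$ is both weakly mixing and rigid on $M_\tau$. In particular, it is not strongly mixing.

### Sharpness

**Proposition 4.3.** *Let $A$ be unital, let $X=\partial_eT(A)$ be compact, and let $\tau$ be represented by a measure $\mu$ of full support. If the pairing is nontrivial, then $\alpha^*|_X$ is neither transitive nor ergodic for any $\alpha$ in some neighbourhood of the identity in $\operatorname{Aut}(A,\tau)$.*

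*Proof.* Choose a projection $e\in M_k(A)$ for which the continuous function $\sigma\mapsto\sigma(e)$ on $X$ is not constant. If $\|\alpha(e)-e\|<1$, then $\alpha(e)$ is equivalent to $e$. So this nonconstant function is $\alpha^*$-invariant. ∎

## 5. Proof of Theorem C

**Proposition 5.1.** *The generic affine homeomorphism of the Poulsen simplex $\Delta$ is topologically transitive, and its only invariant probability measure is the point mass at a fixed point.*

*Proof.* Identify an affine homeomorphism $h$ with the automorphism $\gamma f=f\circ h$ of $V=\operatorname{Aff}(\Delta)$. Define $m_n(\gamma,f)$ and $m(\gamma,f)$ as in Section 3, with the supremum taken over points of $\Delta$.

*A family of perturbations.* Fix $h$, a nonempty closed set $Q\subseteq\Delta$ with $h(Q)=Q$, and integers $\ell\ge1$ and $N\ge2\ell$. Put $t_j=\max\{0,1-\operatorname{dist}(j,N\mathbb Z)/\ell\}$. On $Y=\Delta\times Q\times\mathbb Z/N$ define
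$$g(x,y,j)=(hx,hy,j+1),\qquad q(x,y,j)=t_jx+(1-t_j)y .$$
Since $q$ maps onto $\Delta$, the map $f\mapsto f\circ q$ is a unital isometry $V\to C(Y,\mathbb R)$.

By universality and homogeneity in (Q7), there are unital isometries $J_i:C(Y,\mathbb R)\to V$ with $J_i(f\circ q)\to f$ for all $f\in V$. Apply homogeneity again to the images under $J_i$ of an increasing sequence of finite-dimensional unital subspaces with dense union. This gives automorphisms $\gamma_i$ of $V$, corresponding to affine homeomorphisms $h_i$, with $\|\gamma_iJ_i(F)-J_i(F\circ g)\|\to0$ for all $F$. Therefore
$$\|\gamma_i^kf-J_i(f\circ q\circ g^k)\|\to0\qquad(f\in V,\ k\ge0).\tag{4}$$
In particular,
$$\lim_i\|\gamma_if-\gamma f\|=\|f\circ q\circ g-f\circ h\circ q\|\le2\|f\|/\ell .$$
So, given a neighbourhood of $h$, we can choose $\ell$ such that $h_i$ eventually lies in it, whatever $N$ and $Q$ are.

*Invariant measures.* Take $Q=\{p\}$ for a fixed point $p$ of $h$. The function $f\circ q-f(p)$ is bounded by $2\|f\|$ and vanishes on all but at most $2\ell$ of the $N$ levels of $Y$. By (4),
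$$\lim_im_N(\gamma_i,f-f(p))\le4\ell\|f\|/N .$$
Since $N$ can be arbitrarily large, the open set $\{\gamma:\inf_{c\in\mathbb R}m(\gamma,f-c)<\varepsilon\}$ is dense for all $f$ and $\varepsilon>0$. By separability, the generic $\gamma$ satisfies $\inf_cm(\gamma,f-c)=0$ for every $f\in V$.

Let $p'\in\Delta$ be a fixed point for such a $\gamma$. Then $|f(p')-c|\le m(\gamma,f-c)$, so $m(\gamma,f-f(p'))=0$. Every invariant probability measure $\nu$ therefore satisfies $\int|f-f(p')|\,d\nu=0$ for all $f\in V$. Hence $\nu=\delta_{p'}$.

*Transitivity.* Take $Q=\Delta$. Given $x,y\in\Delta$, the point $\omega=(x,h^{-\ell}y,0)$ satisfies $q(\omega)=x$ and $q(g^\ell\omega)=y$. By Hahn–Banach, the state $J_i(F)\mapsto F(\omega)$ extends to a state of $V$, that is, to a point $z_i\in\Delta$. By (4), $z_i\to x$ and $h_i^\ell z_i\to y$.

So for nonempty open $U,U'\subseteq\Delta$, the open set $\{h:h^n(U)\cap U'\ne\emptyset\text{ for some }n\ge1\}$ is dense. Intersecting over a countable base finishes the proof. ∎

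We now deduce Theorem C. By Theorem A(a), for generic $\alpha$ every invariant probability measure on $\mathcal S(A)$ is carried by $T(A)$. Generically there is only one such measure, a point mass $\delta_{\tau_\alpha}$. This is immediate if $A$ has a unique trace. In the Poulsen case it follows from Lemma 4.1 and Proposition 5.1, which also give transitivity on $T(A)$.

Thus $(\mathcal S(A),\alpha^*)$ is a uniquely ergodic compact system, and $\tau_\alpha$ is its only periodic point. The ergodic averages of the continuous function $\varphi\mapsto|\varphi(a)-\tau_\alpha(a)|$ converge uniformly to its integral, which is zero. ∎
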